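# Short Proofs for Representation with Incomplete Votes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Halpern, Kehne, Procaccia, Tucker-Foltz and Wüthrich showed that adaptivity is essential for choosing a representative committee when each voter is asked about only a few of the $m$ candidates. Non-adaptive algorithms need $\Omega(m^{11})$ queries, whereas an adaptive one needs $O(m\log m)$ for a fixed committee size $k$. We give simpler proofs of both halves of this result. The original lower bound rests on a computer search followed by a product construction. We replace both with one explicit profile, checked by a binomial identity, and the exponent improves from $11$ to $\lfloor\sqrt k/2\rfloor$ for large $k$. For the upper bound, we analyze the original algorithm by applying the pigeonhole principle directly to the sampled ballots, which removes the need for a swap lemma.

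## 1 Introduction

Civic participation platforms such as Polis (Small et al. 2021) collect many more comments than any participant can read. They must nevertheless summarize the discussion in a few comments, without ignoring large minorities. Halpern et al. (2023) modeled this task as an approval-based committee election in which $k$ of $m$ candidates are selected and each query concerns at most $t$ candidates. The goal is *justified representation* (JR) or one of its strengthenings (Aziz et al. 2017).

Their main result has two halves. An algorithm that fixes its queries in advance may need $\Omega(m^{11})$ of them to satisfy JR (their Theorem 3.3). An adaptive version of the local search of Aziz et al. (2018) achieves extended justified representation and optimal average satisfaction after querying $O(mk^6\log k\log m)$ random voters (their Theorem 4.1).

The lower bound is computer-assisted. A linear program, solved numerically, supplies a distribution on subsets of 73 candidates. An algorithm can succeed on this instance with probability $72/73$ by guessing, so many disjoint copies are then combined. The authors stopped at exponent 11 because of numerical difficulties, and conjectured that the exponent grows polynomially in $k$. We know of no other proof of this bound, and of no simpler proof of the upper bound with both of its guarantees.¹

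**Our approach and results.** In Section 3 we give a profile in which one candidate is required by JR, but cannot be told apart from any number of decoys by looking at fewer than $d$ candidates at a time. Because the number of decoys is unrestricted, one copy suffices. The profile works for every $k\ge4d^2$, which proves the $\Omega(m^{11})$ bound and the conjectured polynomial growth.

The device of hiding a small instance at a random location is due to Halpern et al., who also use many decoys in the case $d=2$. Alternating weights on perfect squares come from approximation theory: see the dual polynomial for OR of Špalek (2008), and the related square-root threshold of Linial and Nisan (1990). No result from these papers is needed.

In Section 4 we reprove the upper bound for the same algorithm. Here we keep the original strategy of a potential function and a concentration bound, and the simplification lies in the analysis of a swap. The original proof tracks two kinds of estimates. It passes from the sample to the population, invokes a swap lemma there, returns to the sample, and passes to the population again. We track one kind of estimate, bound the gain inside the sample, and pass to the population once. The counting fact we use goes back to Aziz et al. (2017, 2018), and the convexity step to Skowron (2021). We prove both.

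The only external tools are Hoeffding's inequality and the vanishing of high-order finite differences of polynomials.

> ¹ Brill and Peters (2023) obtain EJR+ from $O(mk^4\log k\log m)$ voters with a greedy rule, but EJR+ does not imply optimal average satisfaction. Kehne (2026) studies sampled voters who reveal their entire ballots. Connor (2026) learns committees from reported violations and, in a spirit similar to Section 4, applies a swap argument to the approvals revealed so far. Lindeboom et al. (2026) prove a quadratic non-adaptive lower bound for coverage. Halpern, Hossain and Tucker-Foltz (2024) construct indistinguishable profiles of rankings.

## 2 Preliminaries

There are $n$ voters and a set $C$ of $m$ candidates. Voter $i$ approves the set $A_i\subseteq C$, and $A$ denotes the ballot of a uniformly random voter. Any distribution over ballots with rational probabilities arises from a finite profile in this way. A *committee* is a set of $k$ candidates. We write $W+x$ and $W-y$ for adding and removing a candidate, and $H_j=1+\frac12+\dots+\frac1j$, with $H_0=0$. Logarithms are natural.

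**Notions of representation.** A group $V$ of voters is *$s$-large* if $|V|\ge sn/k$, and *$\lambda$-cohesive* if its members approve at least $\lambda$ common candidates. Its *average satisfaction* is $\operatorname{avs}_W(V)=\frac1{|V|}\sum_{i\in V}|A_i\cap W|$. Let $0<\alpha\le1$.

**Definition 2.1.** A committee $W$ satisfies

- *JR* if every 1-large, 1-cohesive group contains a voter $i$ with $|A_i\cap W|\ge1$;
- *$\alpha$-EJR* if, for each $\lambda\in\{1,\dots,k\}$, every $\frac\lambda\alpha$-large, $\lambda$-cohesive group contains a voter $i$ with $|A_i\cap W|\ge\lambda$;
- *$\alpha$-OAS* if, for each $\lambda\in[0,k]$, every $\frac{\lambda+1}\alpha$-large, $\lambda$-cohesive group $V$ has $\operatorname{avs}_W(V)\ge\lambda$.

If $\alpha<1/k$, no group is large enough for the last two conditions to apply, and every committee satisfies them. We therefore assume $\alpha\ge1/k$.

**Proportional approval voting.** The PAV score of $U\subseteq C$ is $\operatorname{sc}(U)=\mathbb E\big[H_{|A\cap U|}\big]$. For a committee it lies in $[0,H_k]$. Let each voter divide one unit equally among the members of $U$ that she approves, if there are any. The *share* of $y\in U$ is the average amount it receives:

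$$\sigma_U(y)=\frac1n\sum_{i:\,y\in A_i}\frac1{|A_i\cap U|}.$$

Each voter hands out at most one unit, and removing $y$ deletes the last term of the harmonic sum of each of its supporters. Hence

$$\sum_{y\in U}\sigma_U(y)\le1\tag{1}$$

and

$$\operatorname{sc}(U)-\operatorname{sc}(U-y)=\sigma_U(y).\tag{2}$$

Both facts hold for every list of ballots, and in particular for a sample.

## 3 Exact Queries

An *exact query* is a set $Q$ of at most $t$ candidates, and its answer is the distribution of $A\cap Q$. A possibly randomized algorithm is *non-adaptive* if it chooses all its queries before seeing any answer.

**Theorem 3.1.** *Let $d\ge2$, $k\ge4d^2$ and $t\ge1$ be integers, let $\varepsilon\in(0,1)$, and let $m\ge r:=\lceil2k/\varepsilon\rceil$. For every non-adaptive algorithm that makes at most*

$$\frac\varepsilon2\left(\frac m{rt}\right)^d$$

*exact queries, there is a profile on which its committee satisfies JR with probability at most $\varepsilon$.*

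Taking $d=11$ and $k=\max\{484,\lceil\log(1/\varepsilon)\rceil\}$ gives Theorem 3.3 of Halpern et al.: for some $k=\Theta(\log1/\varepsilon)$ and all $t$, success probability above $\varepsilon$ requires $\Omega(m^{11})$ queries. In fact, $k=484$ works for every $\varepsilon$. For any $k\ge16$, we may take $d=\lfloor\sqrt k/2\rfloor$.

The theorem follows by placing the profile of the next lemma on a random set of $r$ candidates. Both proofs are in Appendix A.

**Lemma 3.2.** *For every $d\ge2$, $S\subseteq C$ and $c\in S$, there is a profile $P(S,c)$, all of whose ballots are subsets of $S$, such that:*

1. *at least a $\frac1{4d^2}$ fraction of the ballots equal $\{c\}$;*
2. *for $T\subseteq S$ with $|T|<d$, the probability $\Pr[T\subseteq A]$ depends only on $|T|$ and $d$.*

To see the idea, take $d=2$. One fifth of the voters approve only $c$. The others reject $c$ and approve each remaining member of $S$ independently with probability $1/4$. Every member of $S$ then has support $1/5$, however large $S$ is. For larger $d$ we use more approval rates, and alternate between voters who approve $c$ and voters who do not.

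## 4 Noisy Queries

A *noisy query* $Q$ returns $A_i\cap Q$ for a single voter $i$, drawn uniformly and independently of the past. An exact answer can simulate a noisy one, so Theorem 3.1 holds in this model too.

For the adaptive algorithm, let $m\ge t>k$ and $\delta\in(0,1)$, and put

$$\tau=\frac1{\alpha k},\qquad g=\tau-\frac{1-\tau}k=\frac{(1-\alpha)k+1}{\alpha k^2},\qquad\eta=\frac g{12},$$

$$B=\left\lceil\frac{m-k}{t-k}\right\rceil,\qquad L=\log\frac{8mk^4}\delta.$$

Since $1/k\le\tau\le1$, we have $1/k^2\le g\le1$. The meaning of $g$ is simple. If one of $k+1$ candidates has share $\tau$, then by (1) another has share at most $(1-\tau)/k$, and $g$ is the difference.

**Algorithm 1** (noisy $\alpha$-PAV with batch size $\ell$). Start from any committee $W$ and repeat the following round.

1. Choose $B$ queries of size $t$ that each contain $W$ and together cover $C$. Assign each $x\notin W$ to one query containing it. Put each query to $\ell$ new voters.
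2. For $x\notin W$ and $y\in W+x$, let $\hat\sigma_x(y)$ be the share of $y$ in $W+x$, computed on the $\ell$ answers to the query assigned to $x$.
3. Choose $x\notin W$ maximizing $\hat\sigma_x(x)$. If $\hat\sigma_x(x)<\tau-\eta$, return $W$.
4. Choose $y\in W$ minimizing $\hat\sigma_x(y)$, and replace $W$ by $W+x-y$.

With $\ell=\lceil288L/g^2\rceil$, this is Algorithm 2 of Halpern et al. Indeed, by (2), their estimated gain from adding $x$ is $\hat\sigma_x(x)$, and their estimated gain from swapping $x$ for $y$ is $\hat\sigma_x(x)-\hat\sigma_x(y)$.

**Theorem 4.1.** *Let $\ell\ge72L/g^2$. With probability at least $1-\delta$, Algorithm 1 stops within $2H_k/g$ rounds and returns a committee that satisfies $\alpha$-EJR and $\alpha$-OAS.*

The proof is in Appendix B. Each round uses $B\ell$ voters. The original batch size is at most $289L/g^2$, so the number of voters is at most

$$578\,H_k\left\lceil\frac{m-k}{t-k}\right\rceil\left(\frac{\alpha k^2}{(1-\alpha)k+1}\right)^3\log\frac{8mk^4}\delta,$$

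which is the bound proved by Halpern et al.² Choosing $\ell=\lceil72L/g^2\rceil$ lowers 578 to 146. For fixed $\delta$, the bound is $O(mk^6\log k\log m)$ when $\alpha=1$, and $O(mk^3\log k\log m)$ for fixed $\alpha<1$.

> ² Their theorem statement has $4mk^4$ in the logarithm, while their algorithm and proof have $8mk^4$. With their batch size, the printed version fails in a corner case: for $k=\alpha=1$, $m=t=2$ and $\delta=0.1$, a run with one swap uses 2924 voters, and the printed bound is below 2533. With our smaller batch size the printed bound always holds, since $146\log(8z)\le578\log(4z)$ for $z\ge1$.

## 5 Discussion

When $t\ge k$, querying all $k$-sets determines the PAV score of every committee, and a maximizer satisfies JR (Aziz et al. 2017). For $k\ge16$, the exponent of $m$ in the non-adaptive query complexity therefore lies between $\lfloor\sqrt k/2\rfloor$ and $k$. We have not determined it.

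We also have not optimized the constant in $k\ge4d^2$. For small committees, the instances of Halpern et al. remain the better tool against algorithms that must always succeed. Their confidence-bound algorithm, which reuses votes across rounds, needs its own analysis and is not treated here.

# Appendix

## A Proofs for Non-adaptive Algorithms

### A.1 Proof of Lemma 3.2

Let $h=d-1$. For each integer $j$ with $|j|\le h$, define

$$p_j=\frac{j^2}{d^2},\qquad a_j=\begin{cases}1&j\text{ even},\\0&j\text{ odd},\end{cases}\qquad w_j=\frac{\binom{2h}{h+j}}{|a_j-p_j|}.$$

The difference $a_j-p_j$ is nonzero and has sign $(-1)^j$. Let $Z=\sum_jw_j$. A voter has *type* $j$ with probability $w_j/Z$. She approves $c$ exactly when $a_j=1$, approves each member of $S-c$ independently with probability $p_j$, and approves nobody else. All probabilities are rational, so this defines a finite profile.

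*Property 1.* Voters of type 0 approve only $c$. The central binomial coefficient is the largest and equals $w_0$, so

$$\frac Z{w_0}\le\sum_{j\text{ even}}\frac1{1-p_j}+\sum_{j\text{ odd}}\frac{d^2}{j^2}\le d^2+\frac{\pi^2}4d^2<4d^2.$$

Here we used that there are at most $d$ even types, each with $1-p_j\ge1-|j|/d\ge1/d$, and that $1/j^2$ sums to $\pi^2/4$ over all odd integers.

*Property 2.* The case $T=\emptyset$ is trivial, so let $|T|=s$ with $1\le s\le h$. Then $\Pr[T\subseteq A]$ equals $\frac1Z\sum_jw_ja_jp_j^{s-1}$ if $c\in T$, and $\frac1Z\sum_jw_jp_j^s$ otherwise, where $0^0=1$. The difference between these two values is

$$\frac1Z\sum_jw_j(a_j-p_j)\,p_j^{s-1}=\frac1Z\sum_{j=-h}^h(-1)^j\binom{2h}{h+j}\left(\frac jd\right)^{2s-2}.$$

Up to sign, the last sum is the $2h$-th finite difference of a polynomial of degree $2s-2<2h$. It is therefore zero. ∎

### A.2 Proof of Theorem 3.1

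Draw a uniformly random $r$-element set $S\subseteq C$ and a uniformly random $c\in S$, and run the algorithm on $P(S,c)$. By Property 1 and $k\ge4d^2$, the voters with ballot $\{c\}$ form a 1-large, 1-cohesive group. So the output $W$ can satisfy JR only if $c\in W$.

Fix the algorithm's random choices, and with them its queries $Q_1,\dots,Q_q$. Call $S$ *exposed* if $|Q_i\cap S|\ge d$ for some $i$. A given set of $d$ candidates lies in $S$ with probability at most $(r/m)^d$, so

$$\Pr[S\text{ is exposed}]\le q\binom td\left(\frac rm\right)^d\le q\left(\frac{rt}m\right)^d\le\frac\varepsilon2.$$

Now fix an $S$ that is not exposed. For every $T\subseteq Q_i$, the probability $\Pr[T\subseteq A]$ does not depend on $c$: it is zero if $T\not\subseteq S$, and otherwise Property 2 applies. By inclusion–exclusion, these probabilities determine the answer to $Q_i$. Hence $W$ does not depend on $c$, and

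$$\Pr[c\in W\mid S]\le\frac kr\le\frac\varepsilon2.$$

The success probability, averaged over $(S,c)$ and the algorithm's random choices, is thus at most $\varepsilon$. Some fixed pair $(S,c)$ gives the required profile. ∎

## B Proof of Theorem 4.1

Let $R=\lfloor2H_k/g\rfloor$. Then $R\le2k^3$. Also $R>3H_k/(2g)$, because $2H_k/g$ equals 2 when $k=1$ and is at least 3 when $k\ge2$.

*The estimates are accurate.* Hoeffding's (1963) inequality says that the mean of $\ell$ independent $[0,1]$-valued variables differs from its expectation by more than $\eta$ with probability at most $2e^{-2\ell\eta^2}$. For our parameters this is at most $2e^{-L}=\delta/(4mk^4)$. Conditioned on earlier rounds, each $\hat\sigma_x(y)$ is such a mean, with expectation $\sigma_{W+x}(y)$. The first $R$ rounds compute at most $R(m-k)(k+1)\le4mk^4$ estimates. So with probability at least $1-\delta$, all of them are within $\eta$ of the true shares. Assume this from now on.

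*The algorithm stops.* Suppose that one of these rounds swaps $x$ in and $y$ out. Then $\hat\sigma_x(x)\ge\tau-\eta$. By (1), applied to the sample, the $k$ members of $W$ have total estimated share at most $1-\tau+\eta$, and $y$ has the smallest. By (2), the true score increases by

$$\sigma_{W+x}(x)-\sigma_{W+x}(y)\ \ge\ (\tau-\eta)-\frac{1-\tau+\eta}k-2\eta\ \ge\ g-4\eta\ =\ \frac{2g}3.$$

Thus $R$ swaps would raise the score by more than $H_k$, which is impossible. One of the first $R$ rounds therefore returns a committee $W$. By the stopping rule and accuracy, $\sigma_{W+x}(x)<\tau$ for every $x\notin W$.

*The committee is representative.* Let $V$ be $\lambda$-cohesive and $\frac s\alpha$-large for some $s>0$, so that $|V|\ge s\tau n$. If $W$ contains all the candidates commonly approved by $V$, then every voter in $V$ approves at least $\lambda$ members of $W$, which meets both requirements. Otherwise, some $x\notin W$ is approved by all of $V$, and convexity of $z\mapsto1/z$ gives

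$$\tau>\sigma_{W+x}(x)\ge\frac1n\sum_{i\in V}\frac1{|A_i\cap W|+1}\ge\frac{s\tau}{\operatorname{avs}_W(V)+1}.$$

Hence $\operatorname{avs}_W(V)>s-1$. Taking $s=\lambda+1$ proves $\alpha$-OAS. Taking $s=\lambda$, an integer, shows that some voter in $V$ approves at least $\lambda$ members of $W$, which proves $\alpha$-EJR. ∎
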